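\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\title[Few spectra and few couplings]{Recovery of $SU(2)$ connections on finite graphs from few spectra and few couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
We recover a generic $SU(2)$ connection from Laplacian spectra by
experiments whose size does not grow with the graph. On every
three-connected cubic graph, six variable edge weights and seven spectra
suffice. On almost every $d$-regular graph, $5d$ variable weights and
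$3d-2$ spectra suffice, and both numbers have optimal order. These results
follow from a sufficient graph criterion for recovery under restricted
edge controls. For arbitrary biconnected graphs we bound the number of
spectra in terms of the degree alone. In cycle rank $\beta\ge4$, exactly
$3\beta-2$ simple-cycle traces are needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices and
cycle rank $\beta=|E|-n+1$. We regard $SU(2)$ as the unit sphere $S^3$
of the quaternions $\HH$. A connection $U$ gives each oriented edge a
transport $U_{yx}\in S^3$, with $U_{xy}=\overline{U_{yx}}$. A gauge
$g\in(S^3)^V$ replaces $U_{yx}$ by $g_yU_{yx}\bar g_x$. For positive
edge weights $w$, the connection Laplacian is
\[
 (L_w(U)f)(x)=\sum_{y\sim x}w_{xy}\bigl(f(x)-U_{xy}f(y)\bigr),
 \qquad f\in\HH^V.
\]
Its $n$ real eigenvalues, each counted twice, form the spectrum of the
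usual operator on $(\C^2)^V$. They are gauge invariant. Suppose that the
graph and the weights are known. How many weights must be varied, and how
many spectra recorded, to find the gauge class of $U$?

Cheng \cite{Cheng} solved the recovery problem when all weights vary. The
resulting family of spectra is equivalent to the Wilson traces
$\tau_C(U)$, the real parts of the holonomies of the simple cycles $C$.
It separates all gauge classes exactly on trees, cycles, theta graphs and
three-connected cubic graphs, up to subdivision and attachment of trees.
For $\beta\ge2$, Cheng also shows that $6\beta-5$ spectra, in which all
weights vary, replace the whole family, and that $4\beta-5$ traces do so
at a generic connection. For restricted controls the paper gives a
decision procedure by quantifier elimination. It asks for a graph
criterion that would apply when few couplings can be tuned, and about the
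gap between $3\beta-3$ and $4\beta-5$ traces \cite[Section 10]{Cheng}.

The model for a small experiment is Borg's theorem that two spectra
determine a Sturm--Liouville potential \cite{Borg}. On graphs with many
cycles, the known recovery theorems use eigenvector data on a zero forcing
set \cite{BM,WTC}, or on a boundary satisfying the two-points condition
of \cite{BILL}. They reconstruct the operator by moving inward from the
observed set. That set may have to be large: in a bounded-degree expander,
a zero forcing set contains a positive proportion of the vertices. We
show that, for a generic connection, boundedly many couplings and spectra
suffice even on expanders. No eigenvectors are observed.

\subsection{Graphs with recovery from a few couplings}
Fix a control set $F\subset E$. The weights outside $F$ are known and
fixed. A \emph{setting} is a choice $x\in(0,\infty)^F$ of the other
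weights. A property is \emph{generic} if it holds outside a semialgebraic
set of measure zero, and hence on an open dense set of full measure. We
say that \emph{$M$ spectra controlled on $F$ determine a generic
connection} if the following holds for generic fixed weights and a generic
list of $M$ settings: a generic $U$ is gauge equivalent to every
connection with the same $M$ spectra. The competing connection is
arbitrary.

Write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$,
and put $N[A]=A\cup N(A)$. The graph is an \emph{$h$-expander} if
$|N(A)|\ge h|A|$ whenever $|A|\le n/2$. It is \emph{$r$-sparse} if no
subgraph with at most $r$ vertices has more edges than vertices. This
holds, for example, if its girth exceeds $r$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every three-connected cubic graph has a set $F$ of at most six
edges such that seven spectra controlled on $F$ determine a generic
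connection.
\item For $d\ge4$ and $h>0$ there is an $r$ with the following property.
Every $r$-sparse $d$-regular $h$-expander has a set $F$ of at most $5d$
edges such that $3d-2$ spectra controlled on $F$ determine a generic
connection.
\item If $M$ spectra controlled on $F$ determine a generic connection on
a connected $d$-regular graph, $d\ge3$, then $M>\frac32(d-2)$ and
$|F|\ge(3d-2)/8$.
\end{enumerate}
\end{theorem}

For fixed $d\ge3$ and $r$, a uniformly random $d$-regular graph is
three-connected, $r$-sparse and an $h(d)$-expander with probability
tending to one \cite{Bollobas,Wormald}. We obtain the following
consequence.

\begin{corollary}
Fix $d\ge3$. On a proportion $1-o(1)$ of the $d$-regular graphs with $n$
vertices, $3d-2$ spectra controlled on at most $5d$ edges determine a
generic connection. Both numbers are optimal up to absolute constant
factors.
\end{corollary}

Parts (1) and (2) follow from a combinatorial criterion for arbitrary
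graphs, Theorem~\ref{thm:criterion}. The criterion is sufficient; we do
not obtain a necessary and sufficient one.

The proof has three steps. First, a vertex attached by weak edges
creates one small eigenvalue, which measures its transports through the
Green function of the old graph. A few distant controls move that Green
function enough to give finite fibers. Second, if fibers remain finite
after the deletion of any vertex, then a unitary operator intertwining
two competitors must be a gauge. Third, we find vertex orders for which
these arguments apply.

Weak attachment is used for generic simplicity of spectra in \cite{PPP}.
Disjoint paths govern generic identifiability in \cite{HGB}, where every
node is excited. The passage from finite fibers to uniqueness is modelled
on the theory of rigid frameworks \cite{JJS,Tanigawa}.

\subsection{The number of spectra and of Wilson traces}
With all weights variable, no expansion or regularity is needed. The
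degeneracy of a graph is the largest minimum degree of a subgraph.

\begin{theorem}\label{thm:spectra}
Let $G$ be biconnected with $\beta\ge2$, maximum degree $\Delta$ and
degeneracy $\kappa$. Put $D=\min(\Delta,\kappa+2)$. For $3D-2$ generic
weight vectors and generic $U$, every connection with the same $3D-2$
spectra as $U$ has the same spectra at all weights. In particular,
nineteen spectra suffice on every such planar graph.
\end{theorem}

On regular graphs of large degree this is within a factor $2+o(1)$ of the
dimension bound. Unlike the $6\beta-5$ spectra of
\cite[Theorem 7.1]{Cheng}, these spectra are only asserted to preserve
generic fibers. Our last result closes the gap for Wilson traces.

\begin{theorem}\label{thm:traces}
Let $G$ be biconnected with $\beta\ge4$. The least number of simple
cycles whose traces have the same generic fibers as all simple-cycle
traces is $3\beta-2$.
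\end{theorem}

Section~\ref{sec:finite} proves Theorem~\ref{thm:spectra}, and
Section~\ref{sec:unique} proves the criterion. Sections~\ref{sec:main}
and~\ref{sec:traces} prove Theorems~\ref{thm:main} and~\ref{thm:traces}.

\section{Spectral data and generic fibers}\label{sec:data}
Put $\langle p,q\rangle=\operatorname{Re}(p\bar q)$. Scalars act on
$\HH^V$ from the right, and $\delta_x$ is the basis vector at $x$. Then
\[
 L_w(U)=\sum_ew_eb_eb_e^*,\qquad b_e=\delta_x-\delta_yU_{yx}\quad(e=xy).
\]
For a quaternion Hermitian matrix $A$ with eigenvalues $\lambda_j$, let
$\chi_A(\lambda)=\prod_j(\lambda_j-\lambda)$. This is the quaternion
determinant of $A-\lambda$. It is polynomial in the real coordinates of
$A$, and its square is the complex determinant. For real $\lambda$ and
$m_{ij}=b_i^*(A-\lambda)^{-1}b_j$, expansion of its logarithm gives
\begin{equation}\label{eq:minors}
 \frac{\chi_{A+\sum y_ib_ib_i^*}}{\chi_A}
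 =1+\sum_iy_im_{ii}+\sum_{i<j}y_iy_j\bigl(m_{ii}m_{jj}-|m_{ij}|^2\bigr)
 +O(|y|^3).
\end{equation}
We identify a spectrum with the coefficients of $\chi$. The
\emph{controlled family} is $\chi_{L_w(U)}(\lambda)$ as a polynomial in
$\lambda$ and the setting. It determines the spectra at settings with
zero coordinates as well.

We use two standard facts \cite{BCR}. A nonzero rational function of the
weights and transports is generically nonzero, so a lower bound on a rank
can be checked at one point, possibly with some zero weights. Also, the
set where one of our uniqueness statements fails is semialgebraic, so it
suffices to show that it has measure zero. By Fubini's theorem,
parameters can be chosen generic jointly or in succession.

The space of gauge classes has dimension $3\beta-3$ when $\beta\ge2$.
A \emph{finite fiber} is one with finitely many gauge orbits. Biconnected
graphs have at least three vertices.

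\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item Consider all gauges, or those equal to one on a given vertex set.
An invariant polynomial map of connections has a finite fiber at a
generic connection if and only if its generic rank is the dimension of
the orbit space.
\item Suppose that $M$ generic settings give finite generic fibers. Then
$M+1$ generic settings give the same generic fibers as the controlled
family.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbit space is semialgebraic, say of dimension $N$. The values with
infinite fibers form a set of dimension less than $N$. If the generic
rank is $N$, its preimage has measure zero. The converse is the
constant-rank theorem.

For (2), fix the first $M$ settings and $U$. Finitely many classes
remain. Each one with a different controlled family agrees with $U$ only
on a proper algebraic set of further settings. Apply Fubini's theorem.
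This is a generic form of the dimension argument in \cite{Sontag}.
\end{proof}

\begin{lemma}\label{lem:feedback}
If $F$ contains the complement $F'$ of a spanning tree, the controlled
family determines every Wilson trace.
\end{lemma}
\begin{proof}
The permutation expansion \cite[Theorem 8]{Kenyon} writes $\chi$ as a sum
over families of disjoint cycles, each term being a known polynomial times
the product of their traces. Given a cycle $C$, set the weights on
$F'\setminus C$ to zero. A cycle is determined by its intersection with
$F'$, so every other surviving cycle meets $F'$ in a proper subset of
$C\cap F'$. By induction on $|C\cap F'|$, all their traces are known.
The coefficient of $\tau_C$ is $\pm2\prod_{e\in C}w_e$ times the
characteristic polynomial of the principal submatrix off $C$. It is
known and nonzero.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\alpha,\alpha'$ be real affine maps from $\HH$ to a real vector
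space, with $\alpha$ injective. Suppose that $\alpha$ sends a nonempty
open subset of $S^3$ into $\alpha'(S^3)$. Then $\alpha'$ is injective,
and $\alpha=\alpha'\circ Q$ for some $Q\in O(4)$.
\end{lemma}
\begin{proof}
The open subset spans $\HH$ affinely. Hence
$\alpha(\HH)\subset\alpha'(\HH)$, and both have dimension four. The
affine bijection $Q=(\alpha')^{-1}\alpha$ sends an open part of $S^3$
into $S^3$. By analyticity it sends $S^3$ into, and therefore onto,
itself. It is thus orthogonal.
\end{proof}

\section{Finite fibers from a bounded number of spectra}\label{sec:finite}
We enlarge the graph one vertex at a time. The same settings are used at
every step, because each new vertex supplies a new eigenvalue in every
spectrum.

\subsection{Weak vertices and Green functions}
\begin{lemma}\label{lem:weak}
Let $A_1,\ldots,A_M$ be the Laplacians of a connection $U$ on $H$ at $M$
weight vectors. Suppose they are invertible and the map to the $M$
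spectra has rank $\rho$ at $U$. Join a new vertex $v$ to
$a_1,\ldots,a_k$, with transports $q_i=U_{a_iv}$ and with weights
$\epsilon u_i^s\ge0$ in the $s$th spectrum. Put
$z_s=\sum_i\delta_{a_i}u_i^sq_i$. If
\begin{equation}\label{eq:reading}
 q\longmapsto(z_s^*A_s^{-1}z_s)_{1\le s\le M}
\end{equation}
has rank $\rho'$ at $q$, then the new spectral map has rank at least
$\rho+\rho'$ at $(U,q)$ for small $\epsilon>0$.
\end{lemma}
\begin{proof}
The $s$th characteristic polynomial $\chi_s$ has a simple root $\mu_s$
near zero, analytic in $(U,q,\epsilon)$. Put $t_s=\sum_iu_i^s$ and
$D_s=\sum_iu_i^s\delta_{a_i}\delta_{a_i}^*$. Schur elimination gives
\[
 \mu_s=\epsilon t_s-\epsilon^2z_s^*(A_s+\epsilon D_s-\mu_s)^{-1}z_s.
\]
For fixed $\epsilon>0$, the quantities $\chi_s/(\mu_s-\lambda)$ and
$(\epsilon t_s-\mu_s)/\epsilon^2$ are smooth functions of $\chi_s$. They
extend analytically to $\epsilon=0$, where they equal $\chi_{A_s}$ and
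$z_s^*A_s^{-1}z_s$. The limiting Jacobian is block triangular and has
rank at least $\rho+\rho'$.
\end{proof}

Call distinct vertices $a_1,\ldots,a_k$ of $H$ \emph{accessible} if
$F\cap E(H)$ contains disjoint sets $F_1,F_2,F_3$ of $k-1$ edges each,
with two properties:
\begin{itemize}
\item deleting $F_1\cup F_2\cup F_3$ leaves $H$ connected;
\item each $F_\alpha$ lies in a spanning tree of $H$, and its deletion
from that tree leaves $a_1,\ldots,a_k$ in different components.
\end{itemize}

\begin{lemma}\label{lem:green}
Let $H$ be biconnected and put $\Gamma=L_w(U)^{-1}$. The following hold
for generic fixed weights, settings and connection.
\begin{enumerate}
\item Suppose that $j\in\{2,3\}$ controlled edges can be deleted
together without disconnecting $H$. For $a\ne b$, the values of
$\Gamma_{ab}$ at $j+1$ settings are linearly independent over $\R$.
\item If $a_1,\ldots,a_k$ are accessible, then \eqref{eq:reading}, with
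$M=3(k-1)$ and all $u_i^s=1$, has generic rank $3(k-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
One example suffices, and we find it near the trivial connection. Orient
the edges, put $\nabla\psi(e)=\psi(y)-\psi(x)$ for $e$ from $x$ to $y$,
and let $\Lambda_w^+$ be the pseudoinverse of the scalar Laplacian
$\nabla^Tw\nabla$. Take $\xi:E(H)\to\operatorname{Im}\HH$ which is not a
gradient, and set $U_{yx}=\exp(\eta\xi_e)$. The eigenvalue zero is simple
at $\eta=0$. Its perturbed eigenvector is
\[
 \phi=1+\eta\psi+O(\eta^2),\qquad \psi=\Lambda_w^+\nabla^T(w\xi).
\]
The number $c=\phi^*L_w(U)\phi$ equals
$\eta^2\sum_ew_e|\xi_e-\nabla\psi(e)|^2+O(\eta^3)$, so it is positive
for small $\eta\ne0$. The other eigenvalues stay away from zero. Thus
$c\Gamma=\phi\phi^*+O(\eta^2)$, and since $\psi$ is imaginary,
\begin{equation}\label{eq:green}
 c\Gamma_{ab}=1+\eta\bigl(\psi(a)-\psi(b)\bigr)+O(\eta^2).
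\end{equation}

Fix generic weights $w^0$ and choose $\xi\ne0$ so that $w^0\xi$ is a
circulation. Its values can be prescribed on any edge set whose deletion
leaves $H$ connected. At $w^0$ we have $\psi=0$ and
\begin{equation}\label{eq:voltage}
 \partial_{w_e}\bigl(\psi(a)-\psi(b)\bigr)=V_e^{ab}\xi_e,\qquad
 V^{ab}=\nabla\Lambda_{w^0}^+(\delta_a-\delta_b).
\end{equation}
If the weights are one on a spanning tree and zero elsewhere, $V^{ab}$
is the signed indicator of the tree path between $a$ and $b$.

Every edge of a biconnected graph lies on an $a$--$b$ path. Hence
$V_e^{ab}\ne0$ at generic weights. For (1), prescribe independent values
of $\xi$ on the $j$ edges. By \eqref{eq:voltage}, the map from settings
to $\psi(a)-\psi(b)$ has rank at least $j$, so it takes $j+1$ affinely
independent values. Now use \eqref{eq:green} with small $\eta$.

For (2), let $\xi$ be the $\alpha$th imaginary unit on $F_\alpha$. The
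matrix $(V_e^{a_ia_k})_{i<k,\,e\in F_\alpha}$ is invertible for the
spanning tree associated with $F_\alpha$, hence at generic weights.
Therefore the map from settings to
$(\psi(a_i)-\psi(a_k))_{i<k}\in\R^{3(k-1)}$ is a submersion at $w^0$.
Choose $3(k-1)$ settings at which its values form a basis. At $q_i=1$,
vary $q_1,\ldots,q_{k-1}$ with imaginary velocities $\dot q_i$, and put
$\dot\sigma=\sum_{i<k}\dot q_i$. By \eqref{eq:green}, the derivative of
$cz^*\Gamma z$ is
\[
 2\eta\sum_{i<k}\bigl\langle\psi(a_i)-\psi(a_k),\,
 k\dot q_i-\dot\sigma\bigr\rangle+O(\eta^2).
\]
The substitution $(\dot q_i)_{i<k}\mapsto(k\dot q_i-\dot\sigma)_{i<k}$ is
invertible. The rank is thus $3(k-1)$ for small $\eta\ne0$.
\end{proof}

\subsection{Building the graph}
A \emph{chain} is the nonempty interior of a path whose interior vertices
all have degree two. An \emph{$F$-construction} of $G$ is a sequence of
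biconnected induced subgraphs $H_0\subset\cdots\subset H_\ell=G$ of the
following kind. The graph $H_0$ has cycle rank at least two, and $F$
contains the complement in $H_0$ of a spanning tree. Each step adds
\begin{enumerate}
\item[(a)] a chain,
\item[(b)] a vertex all of whose new edges belong to $F$, or
\item[(c)] a vertex whose neighbors in the preceding graph are accessible
there.
\end{enumerate}
Its \emph{width} is the maximum of the cycle rank of $H_0$ and the
numbers of new edges in steps (b) and (c).

\begin{proposition}\label{prop:construction}
If $G$ has an $F$-construction of width at most $D$, then $3(D-1)$
generic settings give finite generic fibers. Consequently $3D-2$ generic
settings give the same generic fibers as the controlled family.
\end{proposition}
\begin{proof}
We show that $3(D-1)$ settings have generic rank $3\beta_j-3$ on $H_j$,
where $\beta_j$ is its cycle rank. Lemma~\ref{lem:generic} then gives
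both assertions.

Wilson traces have finite fibers on a biconnected graph
\cite[Theorem 4.1]{Cheng}. By Lemma~\ref{lem:feedback}, the controlled
family of $H_0$ therefore has generic rank $3\beta_0-3$. Choosing
independent differentials one at a time, we reach this rank with
$3\beta_0-3\le3(D-1)$ settings.

For the induction we apply Lemma~\ref{lem:weak}. Its two rank hypotheses
are generic, so they can be checked separately. A vertex with $k$
neighbors must raise the rank by $3(k-1)$. Step (c) is
Lemma~\ref{lem:green}(2).

If two new edges have $u^s_i=1$ and the others have $u^s_i=0$, the
corresponding coordinate of \eqref{eq:reading} is
\[
 \Gamma_{aa}+\Gamma_{bb}+2\langle q_a\bar q_b,\Gamma_{ab}\rangle,
\]
where $a,b$ are the two old endpoints. Lemma~\ref{lem:green}(1) applies
with two edges of $H_0$. Three settings thus give three independent
linear forms in $q_a\bar q_b$, which have rank three at a generic point
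of $S^3$. For step (b), use three settings for each pair $(a_i,a_k)$,
$i<k$.

For step (a), let the chain join $a$ to $b$. Add its vertices in order,
starting from $a$. All but the last are pendant when added, and
Lemma~\ref{lem:weak} shows that the rank does not fall. Gauge their
transports to one. The Green function between the end of this pendant
path and $b$ is then the old $\Gamma_{ab}$. The last vertex therefore
raises the rank by three.
\end{proof}

A chain is \emph{removable} if its deletion leaves a biconnected graph.
The next lemma is related to the induced ear decompositions of \cite{CM}.

\begin{lemma}\label{lem:peel}
Let $H$ be biconnected and not a cycle, and let $xy$ be an edge. Either
$H$ has a removable chain avoiding $x,y$, or there is a nonempty set
$A\subset V(H)\setminus\{x,y\}$ with $|N(A)|=2$ such that every $v\in A$
has degree at least three and $H-v$ is biconnected.
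\end{lemma}
\begin{proof}
If all components of $H-\{x,y\}$ are chains, there are at least two and
each is removable. Otherwise choose a minimal connected set
$A\subset V(H)\setminus\{x,y\}$ which has exactly two neighbors $p,q$
and contains a vertex of degree at least three. Let $J$ be
$H[A\cup\{p,q\}]$ with the edge $pq$ added if absent. It is biconnected.
A deletion inside $A$ which leaves $J$ biconnected also leaves $H$
biconnected.

Suppose $A$ contains a vertex of degree two, and take a maximal chain
$P\subset A$. If $J-P$ has a cut vertex $t$, then $J-P-t$ has two
components, each containing one neighbor of $P$. One of them avoids the
adjacent vertices $p,q$. It has two neighbors in $H$, and it contains a
vertex of degree at least three by maximality of $P$. This contradicts
minimality of $A$. Hence $P$ is removable.

Otherwise all degrees in $A$ are at least three, and $|A|\ge2$. If
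$v\in A$ and $t$ is a cut vertex of $J-v$, a component of $J-\{v,t\}$
avoiding $p,q$ again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
A set $A$ as in Lemma~\ref{lem:peel} contains a vertex of degree at most
$\kappa+2$. Thus $G$ is built from a cycle by adding chains and vertices
with at most $D$ neighbors. The graph after the first step has cycle rank
between two and $D$. Starting there gives an $E$-construction of width at
most $D$. Apply Proposition~\ref{prop:construction}. Planar graphs have
$\kappa\le5$.
\end{proof}

\section{From finite fibers to uniqueness}\label{sec:unique}
When few edges are controlled, the controlled family might itself have
several points in a generic fiber. We exclude this in two steps. We show
that a small block of the resolvent determines the connection, and then
recover that block from eigenvalues.

\subsection{Weyl matrices on linking sets}
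For $B\subset V(H)$, let $W_A(\lambda)$ be the $B\times B$ block of
$(A-\lambda)^{-1}$, called the Weyl matrix. Say that $B$ \emph{links} $H$
if the vertices can be ordered, with $B$ first, as follows. Each
$v\notin B$ has an earlier neighbor, and its earlier neighbors can be
joined to $B$ by vertex-disjoint paths using only vertices earlier than
$v$. Paths of length zero are allowed. In particular every component
meets $B$, so the gauges equal to one on $B$ act freely on connections.

Let $\mathcal H$ be the real vector space of quaternion Hermitian
matrices whose off-diagonal entries vanish off the edges of $H$. The map
$\mathcal D(A)=(\chi_A,\chi_AW_A)$ is polynomial on $\mathcal H$. By gauge
invariance its rank is at most $\dim\mathcal H-3|V(H)\setminus B|$. Call
$A$ \emph{regular} if equality holds at $A$ and no eigenvector of $A$
vanishes on $B$. The second condition says that the vectors
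$A^j\delta_b$, $b\in B$, span $\HH^{V(H)}$. Both are conditions of
maximal rank.

\begin{lemma}\label{lem:regular}
If $B$ links $H$, then $L_w(U)$ is regular for generic $(w,U)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the coordinate projection on $B$. Adding $\Pi$ replaces
$W$ by $W(I+W)^{-1}$ and $\chi$ by $\chi\det(I+W)$. This change of data is
invertible, and it preserves the eigenvectors that vanish on $B$. We may
therefore work with the positive definite matrix $L_w(U)+\Pi$.

Induct along the order. If $V(H)=B$, then $W_A$ determines $A$ smoothly.
Now add a vertex with earlier neighbors $a_1,\ldots,a_k$ to a graph with
generic matrix $A_0=L_w(U)+\Pi$. We claim that $z\mapsto(A_0^{-1}z)|_B$ is
injective on vectors supported on these neighbors. Stop each of the
disjoint paths at its first vertex $b_i$ in $B$. Extend them to a spanning
forest with one vertex of $B$ in each component. Take the trivial
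connection, with weight one on the forest and zero elsewhere. Then
$A_0^{-1}\delta_b$ is the indicator of the component of $b$, so the
submatrix $(A_0^{-1})_{b_ia_j}$ is the identity. The claim follows.

For $(A,z,t)$ near $(A_0,z_0,0)$, with $z_0=-\sum_i\delta_{a_i}$,
consider
\[
 \widetilde A=\begin{pmatrix}A&\epsilon z\\ \epsilon z^*&t\end{pmatrix}.
\]
It has a simple eigenvalue $\mu$ near zero, with eigenvector
$(-\epsilon(A-\mu)^{-1}z,1)$. Let $P$ be the $B\times B$ block of its
spectral projection. For fixed $\epsilon>0$, the quantities
\[
 \frac{\chi_{\widetilde A}}{\mu-\lambda},\qquad
 W_{\widetilde A}-\frac P{\mu-\lambda},\qquad \mu,\qquad \epsilon^{-2}P
\]
are smooth functions of $\mathcal D(\widetilde A)$. They extend
analytically to $\epsilon=0$, with values
\[
 \chi_A,\qquad W_A,\qquad t,\qquad yy^*,\qquad\text{where }
 y=((A-t)^{-1}z)|_B.
\]
The map $z\mapsto y$ is injective and $\HH$-linear, and $y\ne0$. The
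differential of $y\mapsto yy^*$ has kernel $y\operatorname{Im}\HH$. Hence
the rank increases by at least $1+(4k-3)$, as required. For small
$\epsilon$ the new eigenvector is nonzero on $B$ because $y\ne0$, and the
other eigenvectors are nonzero there by continuity.

Finally take $A=A_0+\epsilon\sum_i\delta_{a_i}\delta_{a_i}^*$, $z=z_0$ and
$t=k\epsilon$. Then $\widetilde A-\Pi$ is a regular Laplacian. One
example proves the generic assertion.
\end{proof}

\begin{proposition}\label{prop:weyl}
Let $H$ be connected, let $B\ne\emptyset$, and suppose that
$B\setminus\{v\}$ links $H-v$ for every vertex $v$. For generic $(w,U)$,
every $U'$ for which $L_w(U')$ and $L_w(U)$ have the same Weyl matrix is
obtained from $U$ by a gauge equal to one on $B$.
\end{proposition}
\begin{proof}
Write $L=L_w(U)$ and $L'=L_w(U')$. Let $L^v$ be the principal submatrix
obtained by deleting $v$. When the weights at $v$ vanish, it is a
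Laplacian of $H-v$. By Lemma~\ref{lem:regular}, every $L^v$ is generically
regular. An eigenvector of $L$ vanishing on $B$ would be one of $L^b$,
$b\in B$, so there is none. We also take the weights distinct.

The vectors $L^j\delta_b$ and $(L')^j\delta_b$ have the same Gram matrix,
and the former span. There is therefore a unique unitary $O$ with
\[
 OL=L'O,\qquad O\delta_b=\delta_b\quad(b\in B).
\]
Call $v$ \emph{fixed} if $O\delta_v\in\delta_vS^3$. We show that the
neighbors of a fixed vertex are fixed. Then $O$ is the required gauge.

If $v$ is fixed, $O$ restricts to a unitary $O_v$ which intertwines $L^v$
and $(L')^v$ and is the identity on $B\setminus\{v\}$. These two matrices
have the same data $\mathcal D$. By regularity and
Lemma~\ref{lem:generic}(1), there are finitely many possibilities for
$U'|_{H-v}$, up to gauges equal to one on $B\setminus\{v\}$. Each has a
unique intertwiner. Thus, up to a diagonal unitary on the left, $O_v$
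belongs to a finite list. This list does not depend on the transports
at $v$.

Let $z$ be the column of $L$ at $v$, without its diagonal entry. As
those transports vary, $z$ ranges over the product of spheres
$|z_a|=w_{va}$, $a\in N(v)$. The intertwining relation gives
\begin{equation}\label{eq:moduli}
 |(O_vz)_c|=w_{vc}\qquad(c\ne v),
\end{equation}
with $w_{vc}=0$ for nonneighbors. For each member of the list,
\eqref{eq:moduli} holds either on a null set of $z$ or identically.
Discarding the null sets, we may assume that it holds identically.

A sum of two or more nonzero quaternions with independently variable
directions cannot have constant norm. Hence each row of $O_v$ has at most
one nonzero entry in the columns indexed by $N(v)$, and the rows outside
$N(v)$ have none. By unitarity, $O\delta_a\in\delta_{\pi(a)}S^3$ for a
permutation $\pi$ of $N(v)$. Now \eqref{eq:moduli} gives
$w_{v\pi(a)}=w_{va}$, so $\pi$ is the identity.
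\end{proof}

\subsection{A graph criterion for restricted controls}
\begin{theorem}\label{thm:criterion}
Let $T\subset V$ induce a tree whose boundary edges have distinct outer
ends. Put $B=N(T)$ and $H=G-T$, and assume $|B|\ge3$. Suppose that
\begin{enumerate}
\item $F$ contains every edge meeting $T$;
\item $H$ has an $F$-construction whose first graph has cycle rank at
least three;
\item $B\setminus\{v\}$ links $H-v$ for every $v\in V(H)$.
\end{enumerate}
Then, for generic fixed weights, a generic connection is gauge equivalent
to every connection with the same controlled family.
\end{theorem}
\begin{proof}
Let $U'$ have the same controlled family as $U$. Gauge both to one on the
edges inside $T$. Write the boundary edges as $t_ic_i$, with $c_i\in B$,
and put $q_i=U_{c_it_i}$. Primes denote the corresponding objects for
$U'$.

Setting the boundary weights to zero recovers the controlled family of
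$H$. By Proposition~\ref{prop:construction}, we may gauge $U'|_H$ to one
of finitely many candidates, which do not depend on $q$. For each
candidate, the set of $q$ admitting a compatible $q'$ is semialgebraic.
Discard the sets of measure zero. We may then assume that the set for our
candidate has nonempty interior.

Let $R_{ij}(\lambda,x)$ be the entries of the Weyl matrix of $H$ on $B$,
where $x$ is the setting on $H$. Let $\rho_{ij}(\lambda)$ be the
$(t_i,t_j)$ entry of the resolvent of the tree with unit weights. It is a
known real function, nonzero because it has a pole at zero. Apply
\eqref{eq:minors} to the boundary weights. Here
$m_{ij}=\rho_{ij}+\bar q_iR_{ij}q_j$. We obtain $R_{ii}=R'_{ii}$ and, for
$i\ne j$,
\begin{equation}\label{eq:gateway}
 |R_{ij}|^2+2\rho_{ij}\langle q_i\bar q_j,R_{ij}\rangle
 =|R'_{ij}|^2+2\rho_{ij}\langle q'_i\bar q'_j,R'_{ij}\rangle.
\end{equation}
By Lemma~\ref{lem:green}(1) with three controlled edges, the values
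$R_{ij}(0,x)$ span $\HH$. The left side of \eqref{eq:gateway} is thus an
injective affine function of $q_i\bar q_j$, with values in the rational
functions of $(\lambda,x)$. Lemma~\ref{lem:sphere} gives
$Q_{ij}\in O(4)$ such that
\[
 R'_{ij}=Q_{ij}R_{ij},\qquad q'_i\bar q'_j=Q_{ij}(q_i\bar q_j)
\]
for every compatible pair $(q,q')$. For distinct $i,j,l$ it follows that
\[
 Q_{ij}(p)\,Q_{jl}(p')=Q_{il}(pp'),
\]
first on an open subset of $S^3\times S^3$ and then everywhere.

Gauge $U'$ at the vertices $c_j$, $j\ge2$, so that $Q_{1j}(1)=1$. The
last identity gives $Q_{ij}(1)=1$ for all $i\ne j$. Taking $p=1$ or
$p'=1$ then shows that all $Q_{ij}$ are equal. Their common value is an
automorphism of $\HH$, hence inner, and a constant gauge makes it the
identity. Now $R'=R$, and $q'_i=q_ig$ for a single $g\in S^3$. A constant
gauge on $T$ removes $g$. Proposition~\ref{prop:weyl}, at one generic
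setting, aligns the connections on $H$ without changing the boundary
transports.
\end{proof}

\section{Proof of recovery from a few couplings}\label{sec:main}
It remains to construct vertex orders. In this section, a graph is
\emph{built} from a cycle if it is obtained by adding chains and single
vertices, through biconnected induced subgraphs.

\begin{lemma}\label{lem:order}
Let $T,B,H$ be as in Theorem~\ref{thm:criterion}, and let $v\notin T$.
Suppose that $G-v$ is built from a cycle through an edge $xy$ with
$x,y\in N[T]$. Suppose also that, whenever a vertex with at least three
neighbors is added, these neighbors are joined to $N[T]$ by disjoint paths
in the preceding graph. Then $B\setminus\{v\}$ links $H-v$.
\end{lemma}
\begin{proof}
Start with $x,y$, and add the rest of the cycle and each chain one vertex
at a time. A vertex with one earlier neighbor has the required path by
connectivity. A vertex with two completes a biconnected graph, so its
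neighbors have disjoint paths to $\{x,y\}$. Now move $B\setminus\{v\}$ to
the front, delete $T$, and stop each path at its first vertex in $B$. Any
additional earlier neighbor is a vertex of $B$ which was not previously
available. It serves as its own path.
\end{proof}

\subsection{Cubic graphs}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $J$ be a proper biconnected induced subgraph of $G$. The second
alternative of Lemma~\ref{lem:peel} cannot occur in $J$. Indeed, the
vertices of $A$ would have all their $G$-neighbors in $J$, so $N(A)$
would be a two-vertex cut of $G$. Thus each $G-v$ is built by chains alone
from a cycle through any prescribed edge.

Choose a vertex $b$ and put $T=\{b\}$. If $n\ge8$, then $G-b$ has cycle
rank $n/2-1\ge3$. Let $H_0$ be its stage of rank three. Let $F$ consist
of the three edges at $b$ and the three edges outside a spanning tree of
$H_0$. Theorem~\ref{thm:criterion} applies, with (3) supplied by
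Lemma~\ref{lem:order}. Adding $b$ by a step of type (b) gives an
$F$-construction of $G$ of width three. Seven spectra suffice by
Proposition~\ref{prop:construction}.

If $n=6$, take $H_0=G-b$, which has rank two, and choose five edges in
the same way. If $n=4$, take $H_0=G$ and $F=E$. In both cases the width
is three and $E\setminus F$ is a forest. The controlled family determines
the connection by Lemma~\ref{lem:feedback} and
\cite[Theorem 1.1]{Cheng}.
\end{proof}

\subsection{Sparse graphs of higher degree}
In higher degree we must delete vertices with many neighbors. The
difficulty is to keep every dense part of the remaining graph well
connected to the controls. We describe dense parts by the linked sets of
\cite{Reed}, and uncross minimal fragments as in \cite{Mader}.

Fix $d\ge4$ and put $\theta=20d$. A \emph{cluster} of $H$ is a nonempty
vertex set $Z$ such that, whenever $|X|\le\theta$, some component of
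$H-X$ contains more than half of $Z$. We call this the \emph{heavy
component}. A cluster of a subgraph is a cluster of $H$. A set
\emph{holds} $Z$ if it contains more than half of $Z$.

A graph is \emph{thin} if every nonempty subgraph $J$ has
$|E(J)|<\frac{11}{10}|V(J)|$. In the second alternative of
Lemma~\ref{lem:peel}, the edges meeting $A$ form a graph which is not
thin. Indeed, it has $|A|+2$ vertices and at least $(3|A|+2)/2$ edges,
and it has five edges if $|A|=2$.

\begin{lemma}\label{lem:clusters}
Given $R$, the following hold for all sufficiently large $r$ and every
$r$-sparse graph $H$ of maximum degree at most $d$.
\begin{enumerate}
\item If $H$ is not thin, then $H-u$ has a cluster for every vertex $u$.
\item If $|X|\le\theta-2$, every heavy component of $H-X$ has more than
$r$ vertices.
\item If $|X|\le\theta$, every connected set of more than $r$ vertices
contains a vertex whose ball of radius $R$ induces a tree and misses $X$.
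\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a subgraph $J$ with $s$ vertices and at least $11s/10$ edges.
Then $s>r$. If $H-u$ has no cluster, any connected subgraph of $J-u$ can
be split into components of at most half its size by deleting at most
$\theta$ vertices. Repeat until all components have at most $r$ vertices.
The split sets with size in $(2^jr,2^{j+1}r]$ are disjoint, so there are
at most $2s/r$ splits. Sparsity gives
$|E(J)|\le s+d+2\theta ds/r<11s/10$, a contradiction.

(2) A component with at most $r$ vertices has at most one cycle. Deleting
a vertex of that cycle, and then a centroid for $Z$, would leave no heavy
component.

(3) Take a connected subset of $(\theta+2)d^{R+1}$ vertices. Its
$R$-neighborhood has at most $r$ vertices, hence at most one cycle. Add a
vertex of this cycle to $X$. At most $(\theta+1)d^{R+1}$ vertices lie
within distance $R$ of the enlarged set.
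\end{proof}

\begin{proposition}\label{prop:sparse}
Let $r$ be sufficiently large in terms of $d$. Let $H$ be biconnected and
$r$-sparse, with maximum degree at most $d$. Let $S$ be a path on two to
five vertices, each with a neighbor in $B=N(S)$, and suppose
$K=|B|\ge d$. Assume that
\begin{equation}\label{eq:invariant}
 |N(A)|\ge K\quad\text{for every }A\subset V(H)\setminus N[S]
 \text{ which holds a cluster}.
\end{equation}
Then $H$ is built from a cycle through an edge of $S$, with the following
property. Whenever a vertex with $k\ge3$ neighbors is added to a stage
$H'$, that stage contains $N[S]$, and the neighbors are joined to every
$k$-subset of $B$ by disjoint paths in $H'-S$.
\end{proposition}
\begin{proof}
Induct on $|V(H)|$. Note that $K\le5d$. If $H$ is thin,
Lemma~\ref{lem:peel} builds it by chains alone. Otherwise $H$ has a
cluster. Call a set as in \eqref{eq:invariant} \emph{tight} if equality
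holds. The set $V(H)\setminus N[S]$ is tight. Choose a minimal tight set
$A$, holding a cluster $Z$.

\emph{Deleting any $u\in A$ preserves \eqref{eq:invariant}.} A violating
set $A'$ in $H-u$ would be tight in $H$, with $u\in N(A')$. Let it hold
$Z'$. The heavy components of $H-N(A)-N(A')$ for $Z$ and $Z'$ lie in $A$
and $A'$, respectively. Counting boundary vertices gives
\begin{align*}
 |N(A\cap A')|+|N(A\cup A')|&\le2K,\\
 |N(A\setminus N[A'])|+|N(A'\setminus N[A])|&\le2K.
\end{align*}
If either heavy component lies in $A\cap A'$, the first inequality and
\eqref{eq:invariant} make $A\cap A'$ tight. Otherwise both sets in the
second inequality hold clusters, and $A\setminus N[A']$ is tight. Neither
tight set contains $u$, contrary to minimality.

\emph{For $u\in A$, the set $N[S]$ lies in one block $H'$ of $H-u$.} By
Lemma~\ref{lem:clusters}(1), the graph $H-u$ has a cluster. By the
preceding step, its heavy component in $H-u-N[S]$ is adjacent to all of
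$B$. Hence no vertex of $S$ separates two other vertices of $N[S]$ in
$H-u$. No other vertex does so either, since $S$ is connected.

The block $H'$ also satisfies \eqref{eq:invariant}. To see this, enlarge
a set in $H'$ by all components of $H-u-V(H')$ attached to it. Its
neighborhood in $H-u$ is then its original neighborhood in $H'$. By
induction, it suffices to choose $u\in A$ so that $H$ is obtained from
$H'$ by permitted steps.

\emph{Case 1: some $u\in A$ has degree two.} Put
$C=V(H)\setminus V(H')$. Each component of $C\setminus\{u\}$ attaches to
one vertex of $H'$ and contains a neighbor of $u$. Thus $C$ has exactly
two neighbors $p,q$. The graph $H[C\cup\{p,q\}]$ is thin, since otherwise
$C$ would hold a cluster. Add the edge $pq$ if absent, and apply
Lemma~\ref{lem:peel} repeatedly with this edge prescribed. Only the first
alternative occurs. Hence $H$ is obtained from $H'$ by adding chains.

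\emph{Case 2: all degrees in $A$ are at least three.} Put $R=3\theta d$.
By Lemma~\ref{lem:clusters}(2) and (3), some $u\in A$ has a ball of
radius $R$ which induces a tree inside $A$. Suppose a set $D$ has
$|N(D)|\le\theta$ and contains $R-1$ vertices of this ball. At most
$2\theta d$ edges leave $D\cap A$, so it spans at least
$\frac32|D\cap A|-\theta d\ge\frac{11}{10}|D\cap A|$ edges. Thus $D$
contains a cluster.

If $t$ were a cut vertex of $H-u$, some component $D$ of $H-\{u,t\}$
would avoid $N[S]$. It contains a neighbor of $u$, and one of the branches
of the ball beyond that neighbor misses $t$. So $D$ holds a cluster,
contrary to \eqref{eq:invariant}. Hence $H'=H-u$.

Finally let $k=\deg u$, and let $B'\subset B$ have $k$ elements. If the
required paths do not exist, Menger's theorem gives a set $X$ of fewer
than $k$ vertices meeting all $N(u)$--$B'$ paths in $H'-S$. Let $D$ be the
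component of $u$ in $H-X-N[S]$. It contains one of the $k$ branches of
the ball, so it holds a cluster. But $N(D)\subset X\cup(B\setminus B')$
has fewer than $K$ vertices. This again contradicts \eqref{eq:invariant}.
\end{proof}

\subsection{Expanders and the lower bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $r$ large in terms of $d$ and $h$. The graph is connected and has
more than $r$ vertices. By expansion, if $|X|\le\theta$, all but at most
one of the components of $G-X$ have at most $\theta/h$ vertices. For such
a small component $A$, sparsity gives
\[
 (d-1)|A|\le|E(G[N[A]])|\le|A|+|N(A)|.
\]
If $|A|\ge2$ this gives $|N(A)|\ge4$, and a single vertex has $d\ge4$
neighbors. Hence $G$ is four-connected.

By Lemma~\ref{lem:clusters}(3), some ball of radius
$\lceil\theta/h\rceil+12$ induces a tree. Take a path
$x_1,\ldots,x_{10}$ starting at its center, and put
$S=\{x_1,\ldots,x_5\}$ and $T=\{x_9,x_{10}\}$. We apply
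Proposition~\ref{prop:sparse} to $G-T$ with the path $S$, and to each
$G-v$, $v\notin T$, with the path $T$. These graphs are biconnected, and
the respective values of $K$ are $5d-8$ and at least $2d-3$.

To check \eqref{eq:invariant}, follow branches of the ball away from the
chosen path. This gives $K$ disjoint paths, starting at its $K$ surviving
neighbors, which avoid the deleted vertices and have more than $\theta/h$
vertices each. Suppose $A$ violates \eqref{eq:invariant}. One of these
paths misses $N(A)$, so it lies in the only large component left after
deleting $N(A)$. By Lemma~\ref{lem:clusters}(2) this is the heavy
component, which is contained in $A$. This is impossible, since $A$
contains no neighbor of the chosen path.

The application to $G-v$ and Lemma~\ref{lem:order} give condition (3) of
Theorem~\ref{thm:criterion}. For condition (2), put $3(d-1)$ boundary
edges of $S$ in $F$, and let $e_0$ be another boundary edge. Consider a
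step for $G-T$ which adds a vertex with neighbors $a_1,\ldots,a_k$,
$3\le k\le d$, to $H'$. All $k$-subsets of $N(S)$ are joined to these
neighbors in $H'-S$, so they all meet a given component of $H'-S$ in the
same number of vertices. Since $|N(S)|>k$, the set $N(S)$ lies in one
component.

Choose disjoint sets $F_1,F_2,F_3$ of $k-1$ controlled boundary edges.
Their deletion leaves $H'$ connected, because $e_0$ remains. Join the
$a_i$ by disjoint paths to the outer ends of $F_\alpha\cup\{e_0\}$.
Together with those edges and $S$, these paths form a tree. Extend it to
a spanning tree. Deleting $F_\alpha$ from this tree separates the $a_i$.
They are therefore accessible.

Such a stage $H'$ has cycle rank at least $|N(S)|-1\ge3$. The first two
steps from the cycle are consequently chains, and they produce a graph
$H_0$ of rank three. Add to $F$ the three edges outside a spanning tree
of $H_0$, and the $2d-1$ edges meeting $T$. Then $|F|\le5d-1$, and
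Theorem~\ref{thm:criterion} applies. Adding the two vertices of $T$ by
steps of type (b) gives an $F$-construction of $G$ of width $d$.
Proposition~\ref{prop:construction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The gauge quotient has dimension $3\beta-3=\frac32(d-2)n$. The traces of
$L$ and $L^2$ do not depend on $U$, so $M(n-2)\ge3\beta-3$. This gives
the bound on $M$ and shows that $F\ne\emptyset$.

Let $\phi_1,\ldots,\phi_n$ be an orthonormal eigenbasis at the zero
setting. The controlled family is determined by the $n$ eigenvalues and
the $n$ vectors $(b_e^*\phi_j)_{e\in F}$, each taken modulo right
multiplication by $S^3$. The possible families thus form a semialgebraic
set of dimension at most $n(4|F|-2)$. Hence
$4|F|-2\ge\frac32(d-2)$.
\end{proof}

\section{The least number of Wilson traces}\label{sec:traces}
We use the following results of Cheng for biconnected graphs of cycle
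rank $\beta\ge3$ \cite[Lemma 3.1, Theorem 6.1, Lemmas 6.3--6.7 and their
proofs]{Cheng}.
\begin{itemize}
\item The transports of the simple paths between two distinct vertices
generically span $\HH$.
\item If the graph has $K_4$ or the doubled triangle as a minor, its
generic Wilson fiber has $\nu=1$ point. It then has a biconnected subgraph
of rank $\gamma\in\{3,4\}$ on which $3\gamma-2$ traces determine a generic
connection.
\item Otherwise the generic Wilson fiber has $\nu=2$ points. The gauge
quotient is $(S^3)^{\beta+1}/SO(4)$, and the traces are the
$\binom{\beta+1}2$ pairwise inner products.
\end{itemize}
The upper bound below adapts the edge-splitting operation for frameworks
\cite{Connelly,JJS}. The lower bound is a degree argument as in
\cite{GHT}.

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
\emph{Sufficiency.} We construct, on growing biconnected subgraphs $H$ of
rank $\gamma$, sets of $3\gamma-2$ cycles whose generic fibers have at
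most $\nu$ points. On $G$ these fibers contain the Wilson fibers, so the
two coincide. If $\nu=1$, start with the subgraph quoted above. If
$\nu=2$, start with a biconnected subgraph of rank four and its ten
cycles.

Add an open ear from $a$ to $b$, possibly a single edge. The old traces
have generic rank $3\gamma-3$. We can therefore omit one cycle $C$ and
keep finite generic fibers. Join $a,b$ to $C$ by two disjoint paths. With
the two arcs of $C$, they give $a$--$b$ paths whose transports satisfy
$\langle P_1,P_2\rangle=\tau_C$. These transports are generically
independent. Choose two more paths so that $P_1,\ldots,P_4$ are
generically a basis of $\HH$. Replace $C$ by the four cycles formed from
these paths and the ear. Their traces are $\langle q,P_i\rangle$, where
$q$ is the transport of the ear.

For generic $U|_H$, the retained traces leave finitely many candidates
on $H$, independently of $q$. After discarding a null set of $q$, we need
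consider only those which extend for an open set of $q$. For such a
candidate, Lemma~\ref{lem:sphere} gives $P_i'=QP_i$ with $Q\in O(4)$. In
particular it has the same $\tau_C$. At most $\nu$ candidates remain, and
each has at most one extension because the $P_i'$ form a basis. The
number of cycles has increased by three. An ear decomposition of $G$
finishes the construction.

\emph{Necessity.} Put $N=3\beta-3$. Fewer than $N$ traces have infinite
generic fibers. Suppose that $N$ traces suffice. Let $Y$ be the gauge
quotient if $\nu=1$, and $(S^3)^{\beta+1}/O(4)$ if $\nu=2$. The traces
define $f:Y\to\R^N$ with singleton generic fibers, hence with generic
rank $N$.

The space $Y$ is compact and is an $N$-manifold outside a closed
semialgebraic set $Y_0$. For $\nu=1$ take the classes with commuting
holonomies, of dimension $\beta$. For $\nu=2$ take the tuples of rank at
most three, of dimension $2\beta-1$. In both cases $\dim Y_0\le N-2$, so
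$\R^N\setminus f(Y_0)$ is open and connected. Over this set $f$ is smooth
and proper. It is not onto, so its degree modulo two is zero. Its generic
fibers therefore have even cardinality, a contradiction.
\end{proof}

\section{Further questions}
Sparsity and expansion enter Theorem~\ref{thm:main}(2) only through the
vertex orders of Section~\ref{sec:main}. We do not know whether $O(d)$
controlled edges suffice on every $d$-connected $d$-regular graph. A
necessary and sufficient graph criterion also remains open.

On large cubic graphs, the dimension bounds allow one controlled edge and
two spectra. Recovery from these data would be an exact analogue of
Borg's theorem. Our rank estimates use widely separated weights, and give
no stability constant independent of the graph. It would be useful to
know how the conditioning depends on the number and position of the
controls.

\end{document}
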